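\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lct}{lct}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}

\title[A Toric Proof of the Minimal Form Theorem]{A Toric Proof of the Minimal Form Theorem for Threefolds Fibred by Mirror Sextic Double Planes}
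\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kooistra and Thompson proved that a threefold fibred non-isotrivially by mirror sextic double planes has a minimal form, unique up to isomorphism in codimension $1$, and classified its singular fibres. We give a short proof of their theorem. An elliptic fibration on the generic fibre yields an equation with five terms. The weights of these terms define a lattice polytope, which gives the minimal form as a toric hypersurface for all fibre types at once. The components of the singular fibres are counted by lattice points.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the classification, due to Kooistra and Thompson \cite{KT}, of threefolds fibred by \emph{mirror sextic double planes}. These are the K3 surfaces polarized by
\[M_1 := H \oplus E_8 \oplus E_8 \oplus A_1,\]
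the sum of a hyperbolic plane and three negative definite root lattices. They owe their name to the mirror correspondence of \cite{Dol}, which pairs them with K3 surfaces of degree two.

Fibrations by the mirrors of K3 surfaces of higher degree were studied by Doran, Harder, Novoseltsev and Thompson \cite{DHNT15,DHNT20}. The main theorem in degree two is \cite[Theorem 5.2]{KT}. It says that each non-isotrivial fibration has an essentially unique terminal model whose canonical sheaf is trivial near every fibre, and that the fibres of this model fall into ten classes. The proof in \cite{KT} first obtains a quartic equation from the Torelli theorem and a comparison of monodromy representations. It then resolves this equation separately for each class. That step occupies most of the paper, and involves a two-parameter series of auxiliary singularities, two inductions, and computer algebra. We know of no other proof.

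Our first step is Theorem \ref{thm:weierstrass}. Working over the function field of the base, we show that the generic fibre has an equation
\[x^2 = b + u_1+u_2+u_3, \qquad u_1u_2u_3 = c.\]
No gluing and no Torelli theorem are needed. The coefficients $b$ and $c$ have weights $2$ and $6$, and can be made minimal at each point of the base just as for an elliptic curve.

Our second step is Theorem \ref{thm:fibres}, in which one toric construction replaces all of the separate resolutions. The five terms of the equation satisfy at most one affine relation among their exponents, so the resulting hypersurface is almost always transverse to the toric strata. The exceptions are visible in a few affine charts. The main result, Theorem \ref{thm:main}, follows by gluing. We thus recover Theorems 3.8, 4.1 and 5.2 of \cite{KT}, with every column of the table of fibres, without using any result of that paper or the minimal model program. We also find a node in type $\mathrm{IV}$ which is not recorded there; see Remark \ref{rem:IV}.

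The methods are not new. The elliptic fibration that we use is Inose's \cite{Ino}, called the standard fibration in \cite{CD}, and the five-term equation is a rescaling of one in \cite[Section 5.4]{DHNT15} and \cite[Section 3]{KT}. The toric resolution is Batyrev's \cite{Bat}, applied to a \emph{top} in the sense of Candelas and Font \cite{CF}. The closest earlier use of tops is by Davis et al.\ \cite{Tops}, who construct semistable K3 degenerations from them and count components by lattice points; see also \cite{BW}, and \cite{Dok} for a similar treatment of curves. As in \cite{KT}, monodromy is read from a known hypergeometric equation \cite{DM}. The link between fibre volumes and log canonical thresholds is also well known; see \cite{EFM}. What we add is the direct passage from Inose's fibration to the five-term equation, and the observation that its tops account for every degeneration.

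\subsection{Structure of the paper}

Section \ref{sec:background} gives the definitions and states two standard results. Section \ref{sec:weierstrass} derives the equation. In Section \ref{sec:fibres} we construct the local models and compute their singularities, components, monodromy and log canonical thresholds. In Section \ref{sec:minimal} we glue them and prove uniqueness.

\section{Background}\label{sec:background}

Let $B$ be a connected Riemann surface, compact or not. We recall the terminology of \cite[Definitions 2.1, 2.2 and 5.1]{KT}.

\begin{definition}\label{def:fibred}
A \emph{threefold fibred by $M_1$-polarized K3 surfaces} is a proper flat surjection $\pi\colon \calX \to B$, where $\calX$ is a threefold with at worst terminal singularities and the general fibre is a K3 surface. Over the open set $U$ of smooth K3 fibres we require the following.
\begin{itemize}
\item $R^2\pi_*\bZ$ has a trivial local subsystem whose stalk at each $P$ is a primitive copy of $M_1$ in $\NS(X_P)$.
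\item Some line bundle on $\pi^{-1}(U)$ restricts on every fibre to an ample primitive class of this sublattice.
\item $\NS(X_P) \cong M_1$ for at least one $P$.
\end{itemize}
It is in \emph{minimal form} if each fibre has a neighbourhood on which the canonical sheaf is trivial.
\end{definition}

All our fibrations are non-isotrivial. They are also understood to be algebraic over $B$, that is, birational over $B$ to a closed subvariety of some $\bP^N \times B$. This holds whenever $\calX$ is an algebraic variety. It is implicit in \cite{KT}, since a Weierstrass form is such a subvariety.

The \emph{generalized functional invariant} is the map from $U$ to the moduli curve of $M_1$-polarized K3 surfaces. The \emph{generalized homological invariant} is the monodromy of the rank $3$ local system $\calT = M_1^\perp \subset R^2\pi_*\bZ$. For a point $P \in B$, let $\rho$ be the monodromy of $\calT \otimes \bC$ around $P$, up to conjugacy. If $\calX$ is in minimal form, set
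\[R := \rank(\rho - \mathrm{Id}), \qquad S := 1 - \lct(\calX,\pi^*P).\]

Let $K$ be the field of meromorphic functions on $B$. The generic fibre of a projective model of $\calX$ is birational to a K3 surface $X_K$ over $K$. For very general $P$, specialization identifies $\NS(X_{\overline K})$ with $\NS(X_P)$. The Picard rank is smallest at such points, so this lattice is $M_1$. Finite extensions of $K$ correspond to finite branched covers of $B$, and the Galois action corresponds to monodromy. Therefore
\begin{equation}\label{eq:NS}
\NS(X_{\overline K}) \cong M_1, \text{ with trivial action of } \mathrm{Gal}(\overline K/K).
\end{equation}

Besides the basic theory of elliptic K3 surfaces \cite{Huy,SS} and toric varieties \cite{CLS}, we use two standard results. First, isolated compound Du Val singularities are terminal \cite[Corollary 5.38]{KM}. This applies to any threefold $s_1^2+s_2^2 = \phi(s_3,s_4)$ with $\phi$ reduced. Second, the hypergeometric equation
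\begin{equation}\label{eq:hyp}
\theta^3 y = z(\theta+\tfrac16)(\theta+\tfrac12)(\theta+\tfrac56)y, \qquad \theta = z\tfrac{d}{dz},
\end{equation}
has irreducible monodromy \cite[Sections 2 and 3]{BH}. It has regular singular points at $z = 0,1,\infty$, with exponents $(0,0,0)$, $(0,1,\frac12)$, $(\frac16,\frac12,\frac56)$. The local monodromies there are conjugate to
\begin{equation}\label{eq:local}
J, \qquad \diag(-1,1,1), \qquad \diag(-1,\zeta,\zeta^5),
\end{equation}
where $J$ is a unipotent Jordan block of size $3$ and $\zeta$ is a primitive sixth root of unity.

\section{Weierstrass form}\label{sec:weierstrass}

\begin{theorem}\label{thm:weierstrass}
Let $\calX \to B$ be fibred non-isotrivially by $M_1$-polarized K3 surfaces. There are $b,c \in K^*$ such that $\calX$ is birational over $B$ to the hypersurface
\begin{equation}\label{eq:f}
f := b + u_1 + u_2 + u_3 - x^2 = 0, \qquad u_3 := \frac{c}{u_1u_2},
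\end{equation}
in the torus with coordinates $x,u_1,u_2$. The function $\gamma := 27c/b^3$ is nonconstant.
\end{theorem}

\begin{proof}
We use \eqref{eq:NS}. After a change of sign and reflections in $(-2)$-classes, we may assume that the first vector $e$ of a standard basis $e,e'$ of $H$ is nef. It is then the fibre class of an elliptic fibration on $X_{\overline K}$. The $(-2)$-class $e'-e$ is effective and has degree $1$ on the fibres, so there is a section. As $e^\perp/\bZ e \cong E_8 \oplus E_8 \oplus A_1$, there are three reducible fibres: two of type $\mathrm{II}^*$, and one with two components.

A $(-2)$-curve is the only effective divisor in its class, so it is Galois invariant. Hence the section and the three reducible fibres are defined over $K$, and we have an elliptic fibration $X_K \to \bP^1_K$. Choose a coordinate $t$ which puts the $\mathrm{II}^*$ fibres at $0,\infty$ and the third fibre at $-1$. Take a Weierstrass equation
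\[s^2 = r^3 + g_4(t)r + g_6(t), \qquad \deg g_4 \leq 8,\quad \deg g_6 \leq 12,\]
over $K$. At a $\mathrm{II}^*$ fibre, $g_4$ vanishes to order at least $4$ and $g_6$ to order exactly $5$. So $g_4 = \alpha t^4$ and $g_6 = t^5(c + \beta t + c't^2)$, with $cc' \neq 0$. Replacing $(r,s)$ by $(t^2r,t^3s)$ gives
\[s^2 = q(r) + ct^{-1} + c't,\]
where $q$ is a monic cubic over $K$.

This surface has a unique singular point over $t=-1$. It is $K$-rational, so after translating $r$ it lies at $r=s=0$. The conditions for it to be singular are $c'=c$, $q'(0)=0$ and $q(0)=2c$. Thus, for some $b \in K$,
\[s^2 = r^3 + br^2 + c\,\frac{(t+1)^2}{t}.\]
Divide by $r^2$ and make the birational substitution
\[r = u_1+u_2, \qquad t = u_1/u_2, \qquad s = rx.\]
Since $(t+1)^2/t = r^2/(u_1u_2)$, the result is \eqref{eq:f}.

The equation is preserved by the rescalings
\begin{equation}\label{eq:rescale}
(x,u_k,b,c) \longmapsto (\lambda x,\lambda^2u_k,\lambda^2b,\lambda^6c).
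\end{equation}
If $b^3/c$ were constant, the general fibres would therefore be birational to one another, hence isomorphic. So $b \neq 0$ and $\gamma$ is nonconstant.
\end{proof}

\begin{remark}\label{rem:quartic}
Putting $(u_1,u_2) = (by,bz)$ and $\beta' = -1/b$, and homogenizing, we obtain
\[\tfrac{\gamma}{27}w^4 + w^2yz + wy^2z + wyz^2 + \beta'x^2yz = 0.\]
This is the Weierstrass form of \cite[Theorem 3.8]{KT}, with the same $\gamma$. By \cite[Section 5.4]{DHNT15}, the parameter $\gamma$ of this quartic is a coordinate on the compactified moduli curve, equal to $0,-1,\infty$ at the cusp and at the orbifold points of orders $2,3$. So $\gamma$ is the generalized functional invariant. We need this fact only to interpret $\gamma$.
\end{remark}

\section{Singular fibres}\label{sec:fibres}

Let $\Delta \subset B$ be a disc with coordinate $\delta$, so small that $b$, $c$ and $1+\gamma$ have no zeros or poles on $\Delta^* = \Delta \setminus \{0\}$. Let $d$ be the ramification order of $\gamma$ at $0$, and put
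\[j := \ord c, \qquad \kappa := \min(\ord b,\, j/3).\]
The rescaling \eqref{eq:rescale} adds $2\ord\lambda$ to $\kappa$. We may therefore assume that
\[0 \leq \kappa < 2, \qquad c = \delta^j.\]
If $\gamma(0) \neq \infty$, then $\kappa = \ord b \in \{0,1\}$. If $\gamma(0) = \infty$, then $\kappa = j/3$ and $d = 3\ord b - j$. So exactly one line of Table \ref{tab:fibres} applies. Apart from the column $\kappa$, its entries are those of \cite[Table 4.1]{KT}. The fibres marked ``singular'' there are those with $\gamma(0)=-1$.

\begin{theorem}\label{thm:fibres}
The hypersurface \eqref{eq:f} has a birational model $\calX' \to \Delta$ which is flat and projective, is smooth over $\Delta^*$, and has terminal singularities and trivial canonical sheaf. Its central fibre has the invariants listed in Table \ref{tab:fibres}. The threefold $\calX'$ is smooth, except in the following two cases.
\begin{enumerate}
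\item If $\gamma(0)=-1$, its singularities are those of $s_1^2+s_2^2+\delta^d = \delta^\kappa\xi^2$.
\item In type $\mathrm{IV}$ it has a single node.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
Type & $\kappa$ & $\gamma(0)$ & $d$ & Components & $\rho$ & $\det$ & $R$ & $S$\\
\hline
 & & $\neq 0,-1,\infty$ & any & & & & & \\
$\mathrm{I}_0$ & $0$ & $\infty$ & $0 \bmod 3$ & $1$ & $\mathrm{Id}$ & $1$ & $0$ & $0$\\
 & & $-1$ & even & & & & & \\
\hline
 & & $\neq 0,-1,\infty$ & any & & & & & \\
$\mathrm{I}_0^*$ & $1$ & $\infty$ & $0 \bmod 3$ & $11$ & $-\mathrm{Id}$ & $-1$ & $3$ & $\frac12$\\
 & & $-1$ & even & & & & & \\
\hline
$\mathrm{I}_d$ & $0$ & $0$ & any & $d^2+2$ & $J^d$ & $1$ & $2$ & $0$\\
$\mathrm{I}_d^*$ & $1$ & $0$ & any & $2d^2+9d+10$ & $-J^d$ & $-1$ & $3$ & $\frac12$\\
\hline
$\mathrm{III}$ & $0$ & $-1$ & odd & $1$ & $\diag(-1,1,1)$ & $-1$ & $1$ & $0$\\
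$\mathrm{III}^*$ & $1$ & $-1$ & odd & $11$ & $\diag(1,-1,-1)$ & $1$ & $2$ & $\frac12$\\
\hline
$\mathrm{II}$ & $\frac13$ & $\infty$ & $2 \bmod 3$ & $3$ & $\diag(-1,\zeta^5,\zeta)$ & $-1$ & $3$ & $\frac16$\\
$\mathrm{IV}$ & $\frac23$ & $\infty$ & $1 \bmod 3$ & $6$ & $\diag(1,\zeta^4,\zeta^2)$ & $1$ & $2$ & $\frac13$\\
$\mathrm{IV}^*$ & $\frac43$ & $\infty$ & $2 \bmod 3$ & $22$ & $\diag(1,\zeta^2,\zeta^4)$ & $1$ & $2$ & $\frac23$\\
$\mathrm{II}^*$ & $\frac53$ & $\infty$ & $1 \bmod 3$ & $53$ & $\diag(-1,\zeta,\zeta^5)$ & $-1$ & $3$ & $\frac56$\\
\hline
\end{tabular}
\medskip
\caption{The fibres of a minimal form.}
\label{tab:fibres}
\end{table}

The proof occupies the rest of this section.

\subsection{The toric model}

Set $i := \ord b$, except in types $\mathrm{II}$ and $\mathrm{IV}$, where we set $i := 0$. Then $b/\delta^i$ is holomorphic, and its value $b_0$ at $\delta=0$ vanishes only in those two types.

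Let $T$ be the torus with coordinates $x,u_1,u_2,\delta$. A vector $(p,a_1,a_2,m) \in \bR^4$ assigns weights to these coordinates. The five monomials $x^2,\delta^i,u_1,u_2,u_3$ then have weights $2p$, $im$, $a_1$, $a_2$ and $a_3 := jm-a_1-a_2$. Put $h := p+m-1$, and define the \emph{excesses} of the five terms of $f$ by
\[e_x := 2p-h, \qquad e_b := im-h, \qquad e_k := a_k-h \quad (k=1,2,3).\]
Let $\lozenge$ be the region where $m$ and all five excesses are nonnegative. Equivalently,
\[\lozenge = \{m \geq 0,\ A \leq 1\}, \qquad A := p+m-\min(2p,im,a_1,a_2,a_3).\]

\begin{lemma}\label{lem:polytope}
The region $\lozenge$ is a lattice polytope.
\end{lemma}

\begin{proof}
The functions $m,h,e_1,e_2$ are affine coordinates for the lattice $\bZ^4$, and
\[e_x = h-2m+2, \qquad e_1+e_2+e_3 = n := jm-3h.\]
So $\lozenge$ projects onto the triangle
\[\Pi := \{(m,h) : m \geq 0,\ 2m-2 \leq h \leq m\min(i,j/3)\},\]
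and the fibre over $(m,h)$ is the triangle $\{e_k \geq 0,\ e_1+e_2+e_3=n\}$. The corners of this fibre are affine functions of $(m,h)$, integral at lattice points. It therefore suffices that $\Pi$ have integral vertices. Two of them are $(0,0)$ and $(0,-2)$. The slope $\min(i,j/3)$ is $0$, $1$, $\frac43$ or $\frac53$, and the third vertex is accordingly $(1,0)$, $(2,2)$, $(3,4)$ or $(6,10)$.
\end{proof}

As $\lozenge$ is bounded, $A$ is positive on the half-space $m \geq 0$ away from the origin. So $A=1$ at every nonzero lattice point of $\lozenge$. Take the fan of cones over the faces of $\lozenge$ that lie in $\{A=1\}$, and star subdivide it at each of these lattice points in turn. The result is a simplicial fan $\Sigma$ with support $\{m \geq 0\}$, whose rays are generated by exactly these points \cite[Section 11.1]{CLS}. Its toric variety is projective over the $\delta$-line. Let $V$ be the part lying over $\Delta$.

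Every cone of $\Sigma$ of dimension at most $3$ is smooth. Indeed, its generators span a point, segment or triangle with no other lattice points. Such a simplex is unimodular, and it lies in a hyperplane on which an integral linear form equals $1$.

The slice $\lozenge \cap \{m=0\}$ does not depend on $i$ or $j$. We subdivide at its lattice points first, in an order fixed once and for all. Then over $\Delta^*$ we have $V = V_0 \times \Delta^*$, for one fixed smooth projective toric threefold $V_0$.

For $\sigma \in \Sigma$, call a term of $f$ \emph{leading} if its excess vanishes at every generator of $\sigma$. At least one term is leading; let $\chi$ be the corresponding monomial. Then $f/\chi$ is holomorphic on the chart of $\sigma$, and the equations $f/\chi=0$ define a hypersurface
\[\calX' \subset V.\]
Suppose that the orbit $O_\sigma$ lies over $\delta=0$. Then $\calX' \cap O_\sigma$ is cut out by $f_\sigma/\chi$, where $f_\sigma$ is the sum of the leading terms with $b$ replaced by $b_0\delta^i$. Since $T$ is the product of $O_\sigma$ and a torus, we may test smoothness and count components of this intersection on $\{f_\sigma=0\} \subset T$.

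\subsection{Singularities and the canonical sheaf}

\begin{lemma}\label{lem:transverse}
The map $\calX' \to \Delta$ is smooth over $\Delta^*$. If $O_\sigma$ lies over $\delta=0$, then $V$ and $\calX'$ are smooth along $\calX' \cap O_\sigma$, except possibly when
\begin{enumerate}
\item[(a)] $\gamma(0)=-1$, and the leading terms are $b,u_1,u_2,u_3$; or
\item[(b)] the type is $\mathrm{II}$ or $\mathrm{IV}$, and $b$ is leading.
\end{enumerate}
\end{lemma}

\begin{proof}
Outside case (b), all leading terms have nonzero coefficients, and $f_\sigma \neq 0$. In particular, if $O_\sigma$ is a point then it is not on $\calX'$. We may thus assume that $\dim\sigma \leq 3$, so that $V$ is smooth along $O_\sigma$.

Suppose that $f_\sigma$ has a singular zero in $T$. Let $\tau_x,\tau_b,\tau_1,\tau_2,\tau_3$ be the values of its terms there, with value $0$ for the terms that are not leading. The vanishing of $f_\sigma$ and of its logarithmic derivatives in $x,u_1,u_2$ gives
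\begin{equation}\label{eq:tau}
\tau_x=0, \qquad \tau_1=\tau_2=\tau_3, \qquad \tau_b=-3\tau_1.
\end{equation}
These values are not all zero, so the leading terms are $b,u_1,u_2,u_3$. The derivative in $\delta$ now gives $j=3i$, and hence $\gamma(0) = 27\tau_1\tau_2\tau_3/\tau_b^3 = -1$. This is case (a). In all other cases the equation of $\calX'$ has nonzero differential along $\calX' \cap O_\sigma$.

Now fix $\delta \neq 0$ and consider the orbits of $V_0$. A singular zero would again satisfy \eqref{eq:tau}, giving $\gamma(\delta)=-1$. This is excluded on $\Delta^*$.
\end{proof}

\subsubsection*{Case \textup{(a)}: $\gamma(0)=-1$}
Here $j=3i$ and $i=\kappa \in \{0,1\}$. The generators of $\sigma$ lie on the edge $e_b=e_1=e_2=e_3=0$ of $\lozenge$. The lattice points of this edge are, in order, $\nu_0=(1,0,0,0)$, $\nu_1=(i,i,i,1)$ and, if $i=1$, $\nu_2=(1,2,2,2)$.

The chart of $\langle\nu_0,\nu_1\rangle$ is $\bA^2 \times (\bC^*)^2$, with coordinates $\xi = x/\delta^i$, $\delta$, and $v_k = u_k/\delta^i$ for $k=1,2$. In it $\calX'$ is given by
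\[G(v,\delta) := \frac{b}{\delta^i} + v_1+v_2+\frac{1}{v_1v_2} = \delta^i\xi^2.\]
At a singular point we have $\delta^i\xi=0$, so $G$ and its $v$-derivatives vanish. This forces $v_1=v_2=-b_0/3$, which is a nondegenerate critical point of $v_1+v_2+1/(v_1v_2)$ with critical value $-b_0$. By the Morse lemma, near this point
\[G = s_1^2+s_2^2+(b/\delta^i-b_0).\]
The bracket vanishes to order $d$, because $\gamma = 27(b/\delta^i)^{-3}$. Dividing by a unit and rescaling $s_1,s_2,\xi$, we obtain the equation in Theorem \ref{thm:fibres}(1). Since $\delta^i\xi^2-\delta^d$ is reduced, its singularities are isolated and terminal.

If $i=1$, the chart of $\langle\nu_1,\nu_2\rangle$ has coordinates $\mu=\delta\xi^2$, $\eta=1/\xi$, $v_1$, $v_2$. The equation is $G(v,\mu\eta^2)=\mu$, which is smooth along the new locus $\eta=0$.

\subsubsection*{Case \textup{(b)}: types $\mathrm{II}$ and $\mathrm{IV}$}
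Here $i=0$ and $j \in \{1,2\}$. The generators of $\sigma$ lie on the facet $e_b=0$. This is a pyramid with apex $\nu_0=(1,0,0,0)$ over the triangle
\[p=0, \quad m=1, \quad a_k \geq 0, \quad a_1+a_2+a_3=j.\]
If $j=2$, the subdivision cuts this triangle into four, by joining one midpoint to the other midpoints and to the opposite vertex. Each small triangle, joined to $\nu_0$, gives a chart $\bA^4$ with coordinates $x,z_1,z_2,z_3$. In it $\delta=z_1z_2z_3$ and, up to order, $(u_1,u_2,u_3)$ equals
\[(z_1,z_2,z_3) \ \text{ if } j=1; \qquad (z_1^2z_2z_3,\,z_2,\,z_3) \ \text{ or } \ (z_1z_2,\,z_1,\,z_2z_3^2) \ \text{ if } j=2.\]
The equation is $x^2=G$, where now $G := b(z_1z_2z_3)+u_1+u_2+u_3$. We seek the points with $\delta=0$ and $G=dG=0$.

In charts of the first two kinds there are none, since $\partial_2G=1$ where $z_1z_3=0$, and $\partial_3G=1$ where $z_2=0$.

In a chart of the third kind, $\partial_1G=1$ where $z_2=0$, so we need $z_2 \neq 0$. We have $G=z_2z_3^2$ where $z_1=0$, and $\partial_2G=z_1$ where $z_3=0$. So $z_1=z_3=0$, and then $\partial_1G=1+z_2$ gives $z_2=-1$. At this point the quadratic part of $G$ is
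\[z_1(1+z_2)-z_3^2-b'(0)z_1z_3,\]
which is nondegenerate. The point is thus a node. It is common to the two charts of the third kind, which proves Theorem \ref{thm:fibres}(2).

\subsubsection*{The canonical sheaf}
We first note that
\begin{equation}\label{eq:nonzero}
f_\sigma \neq 0 \quad \text{whenever } \dim\sigma \leq 2.
\end{equation}
Indeed, $f_\sigma=0$ only in case (b), with $b$ the sole leading term. Then $\nu_0$ is a generator of $\sigma$, as $x^2$ is not leading. There are at least two more generators, as no lattice point of the triangle has all $a_k>0$.

So $\calX'$ contains no toric divisor. It is the closure of \eqref{eq:f}, and is flat over $\Delta$. We have shown that it is a hypersurface in the smooth locus of $V$, with isolated terminal singularities. The form
\[\frac{x\delta}{\chi}\cdot\frac{dx}{x}\wedge\frac{du_1}{u_1}\wedge\frac{du_2}{u_2}\wedge\frac{d\delta}{\delta}\]
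has order $A(\nu)-1=0$ along the divisor of each generator $\nu$ of $\sigma$. Divide it by the local equation $f/\chi$ and take the residue. By adjunction, the canonical sheaf of $\calX'$ is generated by
\[\Omega := \omega \wedge d\delta, \qquad \omega := \frac{du_1 \wedge du_2}{x\,u_1u_2}.\]

\begin{remark}\label{rem:IV}
An analytic small resolution of the node gives a smooth model of type $\mathrm{IV}$, with the same entries in Table \ref{tab:fibres}. Smoothness is asserted in \cite[Proposition 4.13]{KT}, but the node appears to be present in the model constructed there too. That construction blows up $w=x=\delta=0$ in
\[\tfrac{1}{27}w^4+\delta wyz(w+y+z)+x^2yz=0.\]
In the chart $z=1$, $x=wx_1$, $\delta=w\delta_1$, the result is $\frac{1}{27}w^2+\delta_1y(w+y+1)+x_1^2y=0$. This has a node at $w=x_1=\delta_1=0$, $y=-1$. The main theorem of \cite{KT} is unaffected, since nodes are terminal.
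\end{remark}

\subsection{Components}

By \eqref{eq:nonzero}, each component of the central fibre meets the orbit of a ray. So the components correspond to the irreducible factors of the Laurent polynomials $f_\nu$, where $\nu$ runs over the lattice points of $\lozenge$ with $m \geq 1$.

A polynomial with one term contributes nothing. If $f_\nu$ has at least two terms and contains some $u_k$, then it is irreducible. To see this, suppose first that it omits one of the $u_k$. By symmetry we may assume that it contains $u_1$ but not $u_3$, and then it is monic and linear in $u_1$. If it contains all three, then $u_2f_\nu$ is a quadratic in $u_1^{-1}$ which is Eisenstein at $u_2$. The only other possibility is $f_\nu=b_0\delta^i-x^2$. This has $\epsilon$ factors, where $\epsilon=2$ for even $i$ and $\epsilon=1$ for odd $i$.

The lattice points over $(m,h) \in \Pi$ form a triangle of side $n=jm-3h$. Two of the $u_k$ are leading at its corners, one at its other boundary points, and none in its interior. Thus $(m,h)$ contributes one component if $n=0$, and for $n>0$ it contributes
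\[
\begin{cases}
3 & \text{if neither of $e_x,e_b$ vanishes},\\
3n & \text{if exactly one vanishes},\\
3n+\epsilon\binom{n-1}{2} & \text{if both vanish}.
\end{cases}
\]
This remains true in types $\mathrm{II}$ and $\mathrm{IV}$, where $b_0=0$, because there $e_x=0$ and $n \leq 2$. It remains to sum over the lattice points of $\Pi$ with $m \geq 1$.
\begin{itemize}
\item If $\kappa<1$, the only point is $(1,0)$, with $n=j$. For $j=0$ we get $1$. For $j>0$ we have $i=0$ and $e_x=e_b=0$, so we get $3j+2\binom{j-1}{2}=j^2+2$. This is $d^2+2$ in type $\mathrm{I}_d$, $3$ in type $\mathrm{II}$, and $6$ in type $\mathrm{IV}$.
\item If $\kappa=1$, the points are $(1,0)$, $(1,1)$, $(2,2)$. For $j=3$ we get $9+1+1=11$. Otherwise $i=1$ and $j=d+3$, and we get
\[3(d+3)+3d+\Big(6d+\tbinom{2d-1}{2}\Big)=2d^2+9d+10.\]
\item If $\kappa=\frac43$, then $e_b>0$. The points with $e_x=0$ have $n=4,2,0$, and the one other point has $n=1$. We get $(12+6+1)+3=22$.
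\item If $\kappa=\frac53$, then $e_b>0$. The points with $e_x=0$ have $n=5,4,\ldots,0$, and the others have $n=2,1,0$. We get $(15+12+9+6+3+1)+(3+3+1)=53$.
\end{itemize}

\subsection{Monodromy and log canonical thresholds}

The remaining columns of the table come from the periods of $\omega$.

\begin{lemma}\label{lem:periods}
Over any connected open subset of $U$ on which $b$, $c$ and $1+\gamma$ have no zeros or poles, the periods of $\omega$ span the local system
\[\{\,b^{-1/2}\,y(-\gamma) : y \text{ solves \eqref{eq:hyp}}\,\},\]
and this local system is isomorphic to $\calT\otimes\bC$.
\end{lemma}

\begin{proof}
Consider first the family in $V_0$ with $(b,c)=(1,-z/27)$. By the proof of Lemma \ref{lem:transverse}, it is smooth for $z \neq 0,1,\infty$. For small $z$, integrate $\omega$ over the torus $|u_1|=|u_2|=\frac14$, with $x$ the principal square root of $1+u_1+u_2+u_3$. Up to a constant factor, the result is the constant term of $x^{-1}$, namely
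\[\sum_{k \geq 0}\binom{-1/2}{3k}\frac{(3k)!}{k!^3}\,c^k = {}_3F_2\big(\tfrac16,\tfrac12,\tfrac56;1,1;z\big).\]
This solves \eqref{eq:hyp}. By irreducibility its analytic continuations span all solutions, so every solution is a linear combination of periods.

Rescaling by $\lambda=b^{1/2}$ shows that, for our family, the span of the periods contains the stated local system. That system has rank $3$, as $\gamma$ is nonconstant. On the other hand, $\omega$ is orthogonal to $M_1$, so the span of its periods is a quotient of $\calT\otimes\bC$. This also has rank $3$, and both claims follow.
\end{proof}

Consequently $\rho=(-1)^{\ord b}\,\Gamma^d$, where $\Gamma$ is the monodromy of \eqref{eq:hyp} at $z=-\gamma(0)$. It is given by \eqref{eq:local} at the three singular points and is trivial elsewhere. If $\gamma(0) \neq \infty$, then $\rho=(-1)^\kappa\Gamma^d$. If $\gamma(0)=\infty$, then $\Gamma^3=-\mathrm{Id}$ and $d=3\ord b-j$, so $\rho=\Gamma^{-j}$. This gives the columns $\rho$, $\det$ and $R$.

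Since $\Omega$ generates the canonical sheaf, the log canonical threshold of the central fibre is the supremum of those $t$ for which $|\delta|^{-2t}\,\Omega\wedge\overline\Omega$ is integrable near that fibre. This is seen by pulling back to a log resolution. Let $N(\delta)$ be the integral of $\omega\wedge\overline\omega$ over the fibre at $\delta$. We claim that for small $\delta$ and some constant $C>0$,
\[C^{-1}|\delta|^{-\kappa} \leq N(\delta) \leq C\,|\delta|^{-\kappa}(\log|\delta|)^4.\]
For the lower bound, integrate only over $|\delta|^\kappa \leq |u_1|,|u_2| \leq 2|\delta|^\kappa$. There $b$ and $u_3$ are $O(|\delta|^\kappa)$, and hence so is $x^2$. For the upper bound, note that on a sector $N$ is a Hermitian form in the periods with constant coefficients. By Lemma \ref{lem:periods} and the exponents of \eqref{eq:hyp}, the periods are $O(|b|^{-1/2}(\log|\delta|)^2)$ if $\gamma(0) \neq \infty$, and $O(|b|^{-1/2}|\gamma|^{-1/6})=O(|c|^{-1/6})$ if $\gamma(0)=\infty$. This proves the claim.

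By Fubini's theorem, the integral converges if $2t+\kappa<2$ and diverges if $2t+\kappa>2$. Hence $S=\kappa/2$, and the proof of Theorem \ref{thm:fibres} is complete. \qed

\section{Minimal form and invariants}\label{sec:minimal}

We can now prove \cite[Theorem 5.2]{KT}.

\begin{theorem}\label{thm:main}
Let $\calX \to B$ be fibred non-isotrivially by $M_1$-polarized K3 surfaces. Then $\calX$ has a birational model over $B$ in minimal form. Any birational map over $B$ between two minimal forms is an isomorphism in codimension $1$. Every fibre of a minimal form has one of the types in Table \ref{tab:fibres}, with the invariants listed there.
\end{theorem}

\begin{proof}
Take $b$ and $c$ as in Theorem \ref{thm:weierstrass}. Let $B^\circ$ be the complement of the discrete set of zeros and poles of $b$, $c$ and $1+\gamma$. The closure of \eqref{eq:f} in $V_0 \times B^\circ$ is a smooth family. Around the missing points choose disjoint discs, and take the models of Theorem \ref{thm:fibres}. Over each punctured disc, the local model differs from the global family by the torus translation \eqref{eq:rescale}. So they glue to a proper flat family $\calX' \to B$, birational to $\calX$. It has terminal singularities, and its canonical sheaf is trivial near every fibre.

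We check the polarization conditions of Definition \ref{def:fibred}. The curves generating $\NS(X_{\overline K})$ are defined over $K$, and their closures give the trivial local subsystem. A smooth fibre has $j=0$, in which case $\lozenge$ is a pyramid with apex $(0,0,0,1)$ and $V=V_0\times\Delta$. So a torus-invariant ample divisor on $V_0$ gives a class in $M_1$ that is ample on all smooth fibres. The primitive class on its ray gives the required line bundle. Thus $\calX'$ is in minimal form.

Now let $\calX_1 \dashrightarrow \calX_2$ be a birational map of minimal forms over $B$. Work over a small disc around any point, and let $\Omega_1,\Omega_2$ generate the canonical sheaves. Their ratio is constant on general fibres, so it is a meromorphic function of $\delta$. After shrinking the disc, multiplying by a unit, and exchanging the indices if necessary, we have $\Omega_2=\delta^k\Omega_1$ with $k \geq 0$. On a common resolution, each $\Omega_l$ is holomorphic and vanishes exactly along the divisors that are exceptional over $\calX_l$, because $\calX_l$ is terminal. As $\Omega_2$ does not vanish along the components of the central fibre of $\calX_2$, we must have $k=0$. So the same divisors are exceptional over both models, and the map is an isomorphism in codimension $1$.

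Such a map preserves the number of components of each fibre and the monodromy. It also preserves $\Omega$ up to a unit, and hence the log canonical threshold. So Table \ref{tab:fibres} applies to every minimal form.
\end{proof}

The role of the two invariants, which is the starting point in \cite{KT}, appears here as a consequence.

\begin{corollary}
A threefold fibred non-isotrivially by $M_1$-polarized K3 surfaces is determined, up to birational equivalence over $B$, by its generalized functional invariant and the determinant of its generalized homological invariant.
\end{corollary}

\begin{proof}
Let $(b_1,c_1)$ and $(b_2,c_2)$ define two threefolds with the same data. By Lemma \ref{lem:periods}, the ratio of the two determinants is the monodromy character of $\lambda=(b_1/b_2)^{1/2}$. So $\lambda$ is single-valued outside a discrete set, and is therefore meromorphic on $B$. Since the functions $\gamma$ agree, $(b_1,c_1)=(\lambda^2b_2,\lambda^6c_2)$. Now apply \eqref{eq:rescale}.
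\end{proof}

\end{document}
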